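# Optimal endpoint bounds for Hahn and Krawtchouk polynomials

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a Nicholson-type identity for the Hahn polynomials orthogonal on $\{0,\dots,N\}$. It shows that, for $\max\{\alpha,\beta\}\ge-\frac12$ and every degree, the relative maxima of the modulus on $[0,N]$ first decrease and then increase. We identify the largest of them and obtain a necessary and sufficient condition for the polynomial to be bounded by its values at $0$ and $N$. For $\max\{\alpha,\beta\}>-\frac12$ the least admissible $N$ is determined up to an error bounded in the degree. For the Krawtchouk polynomials with $p\ge\frac12$ the largest admissible degree is $pN+(1+o(1))\sqrt{2p(1-p)N\log\log N}$.

## 1. Introduction

For $\alpha,\beta>-1$ and $n=0,\dots,N$, the Hahn polynomials
$$Q_n(x)=Q_n(x,\alpha,\beta,N)=\sum_{k=0}^n\frac{(-n)_k(n+\alpha+\beta+1)_k(-x)_k}{k!\,(\alpha+1)_k(-N)_k}$$
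are orthogonal on $\{0,\dots,N\}$ with weight $\binom{x+\alpha}{x}\binom{N-x+\beta}{N-x}$. With $q=1-p$, the Krawtchouk polynomials are
$$k_n(x,p,N)=\lim_{t\to\infty}Q_n(x,pt,qt,N).\tag{1.1}$$
We ask when
$$|Q_n(x)|\le\max\{|Q_n(0)|,|Q_n(N)|\}\qquad\text{for all }x\in[0,N].\tag{1.2}$$
Because of the symmetry
$$Q_n(x,\alpha,\beta,N)=(-1)^n\frac{(\beta+1)_n}{(\alpha+1)_n}\,Q_n(N-x,\beta,\alpha,N),\tag{1.3}$$
it suffices to treat $\alpha\ge\beta$ and $p\ge\frac12$. The right side of (1.2) is then $1$.

Put $\lambda_n=n(n+\alpha+\beta+1)$. Dette (1994, Theorems 3.2 and 4.2) proved (1.2) for $\alpha+\beta>-1$ and
$$\lambda_{n-1}\le\tfrac12(\alpha+\beta+1)N,\tag{1.4}$$
and its Krawtchouk analogue for $n\le N/2+1$. Zaremba (1975) had obtained the bound at the integers for $n(n+1)\le N$, under a restriction on the parameters.

Here these sufficient conditions are replaced by a necessary and sufficient one. Section 2 contains auxiliary results. In Section 3 we show that for $\alpha\ge\max\{\beta,-\frac12\}$ and all $2\le n\le N$,
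$$\max_{[0,N]}|Q_n|=\max\{1,|Q_n(\xi_1)|\},$$
where $\xi_1$ is the smallest zero of $Q_n'$. In Section 4 we deduce, for $\alpha>-\frac12$, that (1.2) holds if and only if $N\ge N^*(n)$. The threshold satisfies $N^*(n)=\lambda_n/\tau_\alpha+O(1)$, where
$$\tau_\alpha=\max\{t>0:\ {}_1F_1(-x;\alpha+1;t)\ge-1\text{ for all }x\ge0\}.\tag{1.5}$$
The case $\alpha\le-\frac12$ is also treated there. Section 5 deals with the Krawtchouk polynomials.

## 2. Preliminaries

Write $a=\alpha+1$, $b=\beta+1$, $y=Q_n$, and $\Delta y(x)=\nabla y(x+1)=y(x+1)-y(x)$. The defining series can be written
$$y(x)=\sum_{k=0}^n(-1)^kc_k\binom xk,\qquad c_k=r_0\cdots r_{k-1},\qquad r_j=\frac{\lambda_n-\lambda_j}{(a+j)(N-j)}.\tag{2.1}$$
We use the standard relations (Karlin and McGregor (1961)) $\Delta y=-r_0Q_{n-1}(x,\alpha+1,\beta+1,N-1)$ and
$$B\,\Delta y-D\,\nabla y+\lambda_ny=0,\qquad B=(x+a)(N-x),\quad D=x(N+b-x).\tag{2.2}$$
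For $2\le n\le N$, let $z_j$, $w_j$ and $\xi_j$ be the zeros of $y$, $\Delta y$ and $y'$ in increasing order, and put
$$\mu_j=|y(\xi_j)|\qquad(j=1,\dots,n-1).$$
Since its zeros are real, $y$ is convex and decreasing on $(-\infty,\xi_1]$. The first lemma includes the known fact that the zeros are more than $1$ apart (see Levit (1967), Krasikov and Zarkh (2009)).

**Lemma 2.1.** *We have $z_j<w_j<\xi_j<w_j+1<z_{j+1}$ and $\xi_1\le w_1+\frac12$.*

**Proof.** The $w_j$ lie in $(0,N-1)$ and, by induction on $n$, are more than $1$ apart. By (2.2),
$$y(w_j+1)=y(w_j)=D(w_j)\,\Delta y(w_j-1)/\lambda_n,$$
which has the sign $(-1)^j$. This locates all $n$ zeros of $y$, and Rolle's theorem locates $\xi_j$.

The factorization of $y'$ gives $|y'(\xi_1+s)|\le|y'(\xi_1-s)|$ for $s\ge0$. Hence $y(\xi_1+s)\le y(\xi_1-s)$. Taking $s=w_1+1-\xi_1$ gives $y(w_1)\le y(\xi_1-s)$, so $w_1\ge\xi_1-s$. This is the second assertion. ∎

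Next consider
$$\Phi_x^\alpha(z)=\int_0^\infty e^{-zs}s^x(1+s)^{-x-a}\,ds=\Gamma(x+1)\,U(x+1,1-\alpha,z),$$
where $U$ is Tricomi's function. It extends continuously to $\operatorname{Re}z\ge0$, $z\ne0$. In this half-plane, for some $\varepsilon>0$,
$$\Phi_x^\alpha(z)=O(|z|^{-\operatorname{Re}x-1})\quad(z\to\infty),\qquad \Phi_x^\alpha(z)=O(|z|^{\varepsilon-1})\quad(z\to0),\tag{2.3}$$
locally uniformly for $\operatorname{Re}x>-1$ (DLMF, §13.2). We need the following form of a classical product formula for Whittaker functions (see Buchholz (1969)).

**Lemma 2.2.** *Let $x\ge0$, $t,t'>0$ and $\kappa=\sqrt{tt'}$. Then*
$$\Phi_x^\alpha(it)\,\Phi_x^\alpha(-it')=\int_0^\infty e^{-i(t-t')\eta}M_x^\alpha(\eta)\,d\eta,$$
*with the positive integrable function*
$$M_x^\alpha(\eta)=\frac{2\kappa^\alpha\,\Gamma(x+1)}{\Gamma(x+a)}\Big(\frac{\eta}{1+\eta}\Big)^{x+\alpha/2}\,\frac{K_\alpha\big(2\kappa\sqrt{\eta(1+\eta)}\big)}{1+\eta}.$$

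**Proof.** Let $z=\kappa e^\theta$ and $z'=\kappa e^{-\theta}$ with $\theta$ real. Applying Kummer's transformation $U(x+1,1-\alpha,z)=z^\alpha U(x+a,a,z)$ to the first factor gives
$$\Phi_x^\alpha(z)\Phi_x^\alpha(z')=\frac{z^\alpha\,\Gamma(x+1)}{\Gamma(x+a)}\iint_{s,s'>0}e^{-zs-z's'}\Big(\frac s{1+s'}\Big)^{x+\alpha}\Big(\frac{s'}{1+s}\Big)^x\frac{ds\,ds'}{(1+s)(1+s')}.$$
Substitute $s=\eta+Re^{\varphi}$, $s'=\eta+Re^{-\varphi}$, where $R=\sqrt{\eta(1+\eta)}$. Then
$$\frac s{1+s'}=\sqrt{\frac\eta{1+\eta}}\,e^{\varphi},\qquad\frac{s'}{1+s}=\sqrt{\frac\eta{1+\eta}}\,e^{-\varphi},\qquad\frac{ds\,ds'}{(1+s)(1+s')}=\frac{d\eta\,d\varphi}{1+\eta}.$$
Moreover,
$$\int_{\mathbb R}e^{\alpha\varphi-2\kappa R\cosh(\varphi+\theta)}\,d\varphi=2e^{-\alpha\theta}K_\alpha(2\kappa R).$$
The product therefore equals $\int_0^\infty e^{-(z+z')\eta}M_x^\alpha(\eta)\,d\eta$. Both sides are analytic for $|\operatorname{Im}\theta|<\pi/2$ and continuous on the closed strip. Take $\theta=\frac12\log(t/t')+i\pi/2$. ∎

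For $\kappa>0$ and $0<\rho<1$ define
$$h(u)=(1-u)^{-1/2}u^{-\alpha/2}e^{2\kappa u/(1-u)}K_\alpha\Big(\frac{2\kappa\sqrt u}{1-u}\Big),$$
$$A^\alpha_{\kappa,\rho}(x)=\frac{\Gamma(x+1)}{\Gamma(x+a)}\int_0^1v^{x+\alpha}(1-v)^{-1/2}h(\rho v)\,dv\qquad(x\ge0).$$

**Lemma 2.3.**

a) *If $\alpha\ge-\frac12$, then $A^\alpha_{\kappa,\rho}$ is the Laplace transform of a positive measure on $[0,\infty)$.*

b) *If $-1<\alpha<-\frac12$, put $\delta=-\alpha-\frac12$, $X=x+1-\delta$, and*
$$\psi(s)=(1-e^{-s})^{\delta-1},\qquad\chi(X)=\int_0^\infty e^{-Xs}\psi(s)\,ds=\frac{\Gamma(X)\Gamma(\delta)}{\Gamma(X+\delta)}.$$
*Then there are $c\ge0$ and a nondecreasing function $\ell\ge0$ such that*
$$\chi(X)A^\alpha_{\kappa,\rho}(x)=c+\int_0^\infty e^{-Xs}\psi(s)\ell(s)\,ds.$$

**Proof.** For $\alpha\ge0$, the factor $\Gamma(x+1)/\Gamma(x+a)$ is $1$ or a multiple of a beta integral. So $A^\alpha_{\kappa,\rho}$ is a product of two Laplace transforms of positive measures.

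Now let $\alpha<0$ and $\delta=-\alpha-\frac12\in(-\frac12,\frac12)$. Put $Z=2\kappa\sqrt u/(1-u)$. The integral for $K_{-\alpha}=K_\alpha$ in DLMF (10.32.8) gives, with a constant $C>0$,
$$h(u)=C(1-u)^\delta e^{2\kappa u/(1-u)}\int_Z^\infty e^{-t}(t^2-Z^2)^\delta\,dt.\tag{2.4}$$
We also use the following identity, valid for $0<\nu<1$, $w>0$ and smooth nonincreasing $g\ge0$ on $(0,1)$:
$$\begin{aligned}&\frac{\Gamma(w+\nu)}{\Gamma(w)\Gamma(\nu)}\int_0^1v^{w-1}(1-v)^{\nu-1}g(v)\,dv\\&\qquad=g(1-)+\frac{\sin\pi\nu}{\pi}\int_0^1\frac{v^{w+\nu-1}}{1-v}\int_v^1\Big(\frac{1-u}{u-v}\Big)^\nu|g'(u)|\,du\,dv.\end{aligned}\tag{2.5}$$
To verify it, write $g(v)=g(1-)+\int_v^1|g'|$. By DLMF (8.17.8) and Euler's integral, the coefficient of $|g'(u)|\,du$ on either side is
$$\frac{\Gamma(w+\nu)}{\Gamma(w+1)\Gamma(\nu)}\,u^w(1-u)^\nu\,{}_2F_1(1,w+\nu;w+1;u).$$

Suppose $\delta\le0$. Substituting $t=Z+s$ in (2.4), with $u=\rho v$, gives
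$$g(v):=(1-v)^{-\delta}h(\rho v)=C\Big(\frac{1-v}{1-\rho v}\Big)^{-\delta}e^{-2\kappa\sqrt u/(1+\sqrt u)}\int_0^\infty e^{-s}s^\delta(s+2Z)^\delta\,ds.$$
Every factor is nonincreasing in $v$. So (2.5), with $w=x+a$ and $\nu=-\alpha$, completes the proof of a).

Suppose $\delta>0$. Substituting $t=s+2\kappa u/(1-u)$ in (2.4) gives
$$h(u)=C\int_0^\infty e^{-s}s^{2\delta}\big(1-u(1-2\kappa/s)^2\big)_+^\delta\,ds.$$
We claim that $-(1-u)^{1-\delta}h'(u)$ is nonnegative and nonincreasing. The part $s>2\kappa$ of the integral is a positive mixture of functions $(1-\theta u)^\delta$ with $0<\theta<1$, each of which has this property. The part $s<2\kappa$ equals
$$C\int_0^12\delta\sigma(1-\sigma^2)^{\delta-1}\int_{s_0}^{2\kappa}e^{-s}s^{2\delta}\,ds\,d\sigma,\qquad s_0=\frac{2\kappa\sqrt u}{\sqrt u+\sigma}.$$
The $u$-derivative of the inner integral is a negative multiple of $e^{-s_0}u^{\delta-1/2}(\sqrt u+\sigma)^{-2-2\delta}$. This last function decreases in $u$, and the claim follows.

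Thus $g(v)=h(\rho v)$ and $H(v)=(1-v)^{1-\delta}|g'(v)|$ are nonincreasing. Apply (2.5) with $w=x+a$ and $\nu=\frac12$, so that $w+\nu=X$. The left side is a positive constant times $\chi(X)A^\alpha_{\kappa,\rho}(x)$. On the right,
$$\frac1{1-v}\int_v^1\Big(\frac{1-u}{u-v}\Big)^{1/2}|g'(u)|\,du=(1-v)^{\delta-1}\int_0^1\frac{\theta^{\delta-1/2}}{\sqrt{1-\theta}}\,H(1-\theta+\theta v)\,d\theta.$$
The last integral is nonincreasing in $v$. Setting $v=e^{-s}$ proves b). ∎

## 3. Identities and bounds for Hahn polynomials

For Jacobi polynomials the ordering of the extrema follows from the differential equation by Sonin's method (Szegő (1975), §7.32). Equation (2.2) does not involve $y'$, so we construct an envelope of $|y|$ instead. The idea comes from Nicholson's integral for $J_\nu^2+Y_\nu^2$ and its extensions to the continuous classical families by Durand (1975, 1978).

For $1\le n\le N$ and $0\le x\le N$ put
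$$F_n(x)=\int_0^\infty(it)^n\,\Phi_x^\alpha(it)\,\Phi_{N-x}^\beta(-it)\,dt.$$
By (2.3), the integral converges absolutely and is continuous in $x$.

**Theorem 3.1.** *For $\alpha,\beta>-1$ and $x\in[0,N]$ the following hold.*

a) $\displaystyle\operatorname{Re}F_n(x)=(-1)^n\pi\,\frac{(a)_n\,N!\,\Gamma(n+a+b-1)}{\Gamma(N+n+a+b)}\,Q_n(x).$

b) $\operatorname{Im}\big(F_n(x)\overline{F_{n-1}(x)}\big)>0$ *for $n\ge2$.*

c) $\displaystyle|F_n(x)|^2=16\int_0^\infty\!\!\int_0^1A^\alpha_{\kappa,\rho}(x)\,A^\beta_{\kappa,\rho}(N-x)\,\kappa^{2n+\alpha+\beta+1}\rho^{N+\alpha+\beta+1}e^{-4\kappa\rho/(1-\rho)}\,\frac{d\rho\,d\kappa}{1-\rho}.$

**Proof.** For a), regard $x$ and $x'=N-x$ as independent variables, at first real with $x>n$ and $x'>0$. Let $f(s)=s^x(1+s)^{-x-a}$ and $g(s)=s^{x'}(1+s)^{-x'-b}$. Apply Parseval's formula to $f^{(n)}$ and $e^{-\epsilon s}g$, and let $\epsilon\downarrow0$ using (2.3). This gives
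$$\int_{\mathbb R}(it)^n\Phi_x^\alpha(it)\Phi_{x'}^\beta(-it)\,dt=2\pi\int_0^\infty f^{(n)}g\,ds.$$
Since
$$f^{(n)}(s)=(-1)^n(a)_n(1+s)^{-x-a-n}\sum_{k=0}^n\binom nk\frac{(-x)_k}{(a)_k}s^{x-k},$$
the right side equals
$$2\pi(-1)^n(a)_n\sum_{k=0}^n\binom nk\frac{(-x)_k}{(a)_k}\,\frac{\Gamma(N-k+1)\,\Gamma(n+a+b-1+k)}{\Gamma(N+n+a+b)}.$$
The identity extends analytically to the convex domain $\operatorname{Re}x>-1$, $\operatorname{Re}x'>-1$, $\operatorname{Re}(x+x')>n-1$. For real $x,x'$ its left side is $2\operatorname{Re}F_n(x)$, which proves a).

For b) and c), put $\kappa=\sqrt{tt'}$ and $\omega=t-t'$. Then $t+t'=\sqrt{4\kappa^2+\omega^2}$ and $(t+t')\,dt\,dt'=2\kappa\,d\kappa\,d\omega$. By Lemma 2.2,
$$P:=\Phi_x^\alpha(it)\Phi_{x'}^\beta(-it)\,\overline{\Phi_x^\alpha(it')\Phi_{x'}^\beta(-it')}=\widehat{M_x^\alpha}(\omega)\,\overline{\widehat{M_{x'}^\beta}(\omega)},$$
where the hat denotes the Fourier transform. For fixed $\kappa$, (2.3) shows that the two transforms are $O(|\omega|^{-x-\varepsilon})$ and $O(|\omega|^{-x'-\varepsilon})$.

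Interchanging $t$ and $t'$ conjugates $P$. Hence
$$\operatorname{Im}(F_n\overline{F_{n-1}})=\frac12\iint(t+t')(tt')^{n-1}P\,dt\,dt'=\int_0^\infty\kappa^{2n-1}\int_{\mathbb R}P\,d\omega\,d\kappa.$$
Here $P$ is integrable in $\omega$. It is the Fourier transform of $u\mapsto\int M_x^\alpha(\eta+u)M_{x'}^\beta(\eta)\,d\eta$, which is bounded below by a positive constant near $u=0$. Fourier inversion gives $\int P\,d\omega>0$, proving b).

Similarly,
$$|F_n|^2=\int_0^\infty2\kappa^{2n+1}\int_{\mathbb R}\frac{P\,d\omega}{\sqrt{4\kappa^2+\omega^2}}\,d\kappa.$$
The function $E(\zeta)=e^{-2\kappa\zeta}/\sqrt{\pi\zeta}$ on $\zeta>0$ has transform $(2\kappa+i\omega)^{-1/2}$. By the decay just noted, Plancherel's theorem applies, and the inner integral equals
$$2\pi\int_0^\infty(E*M_x^\alpha)(\zeta)\,(E*M_{x'}^\beta)(\zeta)\,d\zeta.$$
The substitutions $\rho=\zeta/(1+\zeta)$ and $\rho v=\eta/(1+\eta)$ give
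$$(E*M_x^\alpha)(\zeta)=\frac{2\kappa^\alpha}{\sqrt\pi}\,e^{-2\kappa\zeta}\sqrt{1-\rho}\;\rho^{x+\alpha+1/2}A^\alpha_{\kappa,\rho}(x),$$
and c) follows. ∎

**Theorem 3.2.** *If $\alpha\ge-\frac12$ and $\beta>-1$, then*
$$\mu_j\le\max\{\mu_i,\mu_l\}\qquad(1\le i<j<l\le n-1).$$

**Proof.** We first show that $G=|F_n|^2$ attains its maximum over any closed subinterval of $[0,N]$ at an endpoint of that subinterval. If $\beta\ge-\frac12$, then Theorem 3.1 c) and Lemma 2.3 a) express $G$ as a positive mixture of exponentials, so $G$ is convex.

Let $\beta<-\frac12$. Use Lemma 2.3 b) with $\beta$ and $N-x$ in place of $\alpha$ and $x$, and regard $G$ as a function of $X=N-x+1-\delta$. The factor $A^\alpha_{\kappa,\rho}(x)$ is a positive mixture of the functions $e^{\epsilon X}$ with $\epsilon\ge0$. Also, $\psi(s+\epsilon)\ell(s+\epsilon)/\psi(s)$ is nondecreasing for $s>0$. Thus $\chi G$ is the Laplace transform of a positive measure on $\mathbb R$ whose density on $(0,\infty)$ is $\psi$ times a nondecreasing function.

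Given $X_1<X_2<X_3$, put $c=\max\{G(X_1),G(X_3)\}$. Then
$$\phi(X):=\chi(X)(G(X)-c)=\int_{\mathbb R}e^{-Xs}\,d\Lambda(s),$$
where $\Lambda\le0$ on an interval $(0,s_0)$, $0\le s_0\le\infty$, and $\Lambda\ge0$ elsewhere. Choose $\theta\in[0,1]$ so that the convex function
$$\theta e^{(X_2-X_1)s}+(1-\theta)e^{(X_2-X_3)s}-1$$
vanishes at $0$ and $s_0$. (Take a double zero if $s_0=0$, and $\theta=0$ if $s_0=\infty$.) This function has the same sign pattern as $\Lambda$. Integrating it against $e^{-X_2s}d\Lambda$ gives
$$\phi(X_2)\le\theta\phi(X_1)+(1-\theta)\phi(X_3)\le0,$$
as required.

At the zeros $z_j$, Theorem 3.1 a) and b) give $\operatorname{Im}F_n\cdot\operatorname{Re}F_{n-1}>0$. The zeros of $Q_{n-1}$ and $Q_n$ interlace, so $\operatorname{Im}F_n$ vanishes at some $x_j\in(z_j,z_{j+1})$. Writing $\operatorname{Re}F_n=CQ_n$, we obtain
$$C^2\mu_j^2\le G(\xi_j)\le\max\{G(x_i),G(x_l)\}\le C^2\max\{\mu_i^2,\mu_l^2\}.\qquad∎$$

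It remains to compare the first extremum with the last. We use the equilibrium equations for the zeros, whose electrostatic interpretation is developed in Sánchez-Lara (2024).

**Theorem 3.3.** *Let $\alpha>\beta>-1$ and $d_j=z_{j+1}-z_j$. Then $d_j>d_{n-j}$ for $1\le j<n/2$, and $\mu_1\ge\mu_{n-1}$.*

**Proof.** In terms of the midpoints $m_j=(z_j+z_{n+1-j})/2$, the first assertion is
$$m_1<m_2<\dots<m_{\lceil n/2\rceil}.\tag{3.1}$$
By Markov's theorem the zeros increase with $\alpha$ and decrease with $\beta$ (Ismail (2005), §7.1). Together with (1.3), this gives $m_j>N/2$. Evaluating (2.2) at $z_j$ gives
$$\frac{B(z_j)}{D(z_j)}\prod_{k\ne j}\frac{z_j-z_k+1}{z_j-z_k-1}=1.\tag{3.2}$$

As $\alpha\to\infty$, we have $z_j\to N-n+j$ by (1.3) and (2.1). Hence (3.2) forces $(d_{j-1}-1)/(d_j-1)\to\infty$ for $2\le j\le n-1$, and (3.1) holds for large $\alpha$. The set $\{\alpha>\beta>-1\}$ is connected. It therefore suffices to exclude the possibility that (3.1) holds with weak inequalities and $m_j=m_{j+1}=c$ for some $j<n/2$.

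Assume this occurs, and put $v_1=c-z_j>v_2=c-z_{j+1}\ge0$. Let $\nu$ be the sum of the Lebesgue measures on $[-a,0]$, on $[N,N+b]$, and on $[z_k-1,z_k+1]$ for all zeros other than $c\pm v_1$, $c\pm v_2$. Add the logarithms of (3.2) at $c-v_i$ and at $c+v_i$. The terms of the omitted zeros cancel by symmetry, leaving
$$\int\frac{u-c}{(u-c)^2-v_i^2}\,d\nu(u)=0\qquad(i=1,2).\tag{3.3}$$

For $\zeta\ge0$ define
$$T(\zeta)=\nu(c+\zeta,\infty)-\nu(-\infty,c-\zeta)+a-b.$$
Pair the intervals around $z_k$ and $z_{n+1-k}$, a central interval being its own partner. Pair $[-b,0]$ with $[N,N+b]$. A pair with midpoint $m$ contributes to $T$ a function that is everywhere zero or of the sign of $m-c$. Using Lemma 2.1, we find:

- The pairs between $c-v_2$ and $c+v_2$ contribute nonnegatively, with support in $[0,v_2)$.
- All other pairs contribute nonpositively, with support in $(v_1,\infty)$.
- The remaining interval $[-a,-b]$ cancels the constant $a-b$ for $\zeta\le c+b$.

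For $\zeta>c+b$ the function $T$ is nondecreasing. Indeed, $c+\zeta>N+b$ can lie only in the interval around $z_n$. In that case $c-\zeta$ lies in the interval around $z_1$, because $m_1\le c$. Finally, $T=a-b>0$ for large $\zeta$.

Thus $T$ vanishes near $[v_2,v_1]$, and there is $\zeta_0>v_1$ such that $T\le0$ on $[v_1,\zeta_0]$ and $T\ge0$ elsewhere. Integration by parts turns (3.3) into
$$\int_0^\infty TR_i\,d\zeta=0,\qquad R_i(\zeta)=\frac{\zeta^2+v_i^2}{(\zeta^2-v_i^2)^2}\qquad(i=1,2).$$
The ratio $R_1/R_2$ is less than $1$ on $[0,v_2)$ and decreases strictly to $1$ on $(v_1,\infty)$. With $\gamma=R_1(\zeta_0)/R_2(\zeta_0)$, the function $T(\gamma R_2-R_1)$ is therefore nonnegative, and it is positive for large $\zeta$. Its integral is zero, a contradiction. This proves (3.1).

By (3.1), $z_k-z_1\ge z_n-z_{n+1-k}$ for every $k$. Comparing linear factors gives $|y(z_1+s)|\ge|y(z_n-s)|$ for $0\le s\le d_{n-1}$. Since $d_{n-1}\le d_1$, it follows that $\mu_1\ge\mu_{n-1}$. ∎

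For $\alpha=\beta$ we have $\mu_1=\mu_{n-1}$ by symmetry. Theorems 3.2 and 3.3 now give the main bound.

**Theorem 3.4.** *Let $\alpha\ge\beta>-1$ and $\alpha\ge-\frac12$. For every $2\le n\le N$,*
$$\max_{0\le x\le N}|Q_n(x,\alpha,\beta,N)|=\max\{1,\mu_1\}.$$
*In particular, (1.2) holds if and only if $Q_n(\xi_1)\ge-1$.*

## 4. The optimal range for Hahn polynomials

**Theorem 4.1.** *Fix $\alpha\ge\beta>-1$, and let $2\le n\le N$.*

a) *If $\alpha>-\frac12$, there are integers $N^*(n)\ge n$ such that (1.2) holds if and only if $N\ge N^*(n)$. With $\tau_\alpha$ as in (1.5),*
$$N^*(n)=\lambda_n/\tau_\alpha+O(1).$$
*For all sufficiently large $N$, (1.2) holds exactly for $n\le n^*(N)$, where*
$$n^*(N)=\Big\lfloor\sqrt{\tau_\alpha N}-\tfrac12(\alpha+\beta+1)+O(N^{-1/2})\Big\rfloor.$$

b) *If $\alpha=-\frac12>\beta$, such a threshold $N^*(n)$ also exists, and*
$$N^*(n)\sim\frac{8n^4}{\pi^2|2\beta+1|}.$$

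c) *If $\alpha=\beta=-\frac12$, then (1.2) always fails. If $\alpha<-\frac12$, it fails whenever $n\ge n_0(\alpha,\beta)$.*

**Proof.** We first show that $\mu_1$ decreases strictly with $N$. Since $x\nabla\binom xk=k\binom xk$, formula (2.1) gives
$$Y(x):=Q_n(x,\alpha,\beta,N+1)=\Big(1-\frac x{N+1}\Big)y(x)+\frac x{N+1}\,y(x-1).$$
In particular $Y(w_j+1)=y(w_j)$. For $n\ge3$ the first minimum of $Y$ thus lies in $(0,w_2+1)$. On $(-\infty,w_2+1]$ we have $y\ge-\mu_1$, with equality only at $\xi_1$. For $n=2$ this holds on the whole line. So the first minimum of $Y$ exceeds $-\mu_1$.

As $N\to\infty$, $Q_n(Nu)$ tends to $P_n^{(\alpha,\beta)}(1-2u)/P_n^{(\alpha,\beta)}(1)$. Hence $\mu_1$ decreases to the modulus $\mu_1^\infty$ of the first extremum of this polynomial. In cases a) and b) we have $\mu_1^\infty<1$ (Szegő (1975), Theorem 7.32.1 and its proof). Theorem 3.4 then shows that $N^*(n)$ exists. For $\alpha=\beta=-\frac12$ we have $\mu_1>\mu_1^\infty=1$.

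As $n\to\infty$, the Mehler–Heine formula shows that $\mu_1^\infty$ tends to the modulus $\mu_*$ of the first minimum of $J(\theta)={}_0F_1(;a;-\theta^2/4)$. Bessel's equation gives
$$(J^2+J'^2)'=-2(2\alpha+1)J'^2/\theta.$$
So $\mu_*>1$ for $\alpha<-\frac12$, which completes c), and $\mu_*<1$ for $\alpha>-\frac12$.

For the asymptotics in a), put $f_t(x)={}_1F_1(-x;a;t)$. With $t=\lambda_n/N$ we have $c_k=\gamma_kt^k/(a)_k$, where
$$\gamma_k=\prod_{j<k}\frac{1-\lambda_j/\lambda_n}{1-j/N}\quad(k\le n),\qquad\gamma_k=0\quad(k>n).\tag{4.1}$$
If $t$ stays in a compact subset of $(0,\infty)$, then $|\gamma_k-1|\le Ck^3/N$ for all $k$. Hence $Q_n-f_t=O(1/N)$ on compact subsets of $\mathbb C$.

For integers $l\ge0$, $\Delta f_t(l)$ is a negative multiple of the Laguerre value $L_l^{(\alpha+1)}(t)$, which takes both signs as $l$ varies. So $f_t'$ has a real zero. By Hurwitz's theorem and $f_t'(0)<0$, all zeros of $f_t'$ are positive, and the smallest one, $\xi(t)$, is the limit of $\xi_1$. It is simple, because $\xi_2-\xi_1>\frac12$ by Lemma 2.1. Thus $\mu(t)=-f_t(\xi(t))$ is smooth, and
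$$\mu_1=\mu(\lambda_n/N)+O(1/N).\tag{4.2}$$
From $t\,\partial_tf_t=x\nabla f_t$ we get
$$t\mu'(t)=\xi(t)\big[f_t(\xi(t)-1)-f_t(\xi(t))\big]>0.$$

As $t\to0$, $f_t(\theta^2/(4t))\to J(\theta)$ locally uniformly, so $\mu(0+)=\mu_*<1$. Theorem 3.4 gives $|f_t|\le\max\{1,\mu(t)\}$ on $[0,\infty)$. Since $f_t(1)=1-t/a$, it follows that $\mu(t)>1$ for $t>2a$. Hence $\tau_\alpha$ is well defined and is the unique root of $\mu(t)=1$.

Now (4.2), the inequality $\mu'(\tau_\alpha)>0$ and monotonicity in $N$ give $N^*(n)=\lambda_n/\tau_\alpha+O(1)$. In particular $N^*(n)$ is eventually increasing, which yields the assertion about $n^*(N)$.

For b), let $t=\lambda_n/N$ be of order $n^{-2}$, and put $g(u)=\cos2\sqrt u$. We expand (2.1) using (4.1) and
$$\sum_{j<k}\lambda_j=\tfrac13k(k-1)(k-2)+\tfrac12(a+b)k(k-1).$$
For bounded complex $u$ this gives
$$Q_n(u/t)=g-\frac t2ug''-\frac1{\lambda_n}\Big(\frac13u^3g'''+\frac{a+b}2u^2g''\Big)+O(n^{-4}).$$
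At $u=\pi^2/4$ we have $g=-1$, $g'=0$, $ug''=1$ and $u^2g'''=-\frac32$. Therefore
$$\mu_1=1+\frac{\lambda_n}{2N}+\frac{(2\beta+1)\pi^2}{16\lambda_n}+O(n^{-4}),$$
and b) follows. ∎

For $\alpha\ge0$ there is also an explicit result for every $N$.

**Theorem 4.2.** *Let $\alpha\ge\beta>-1$ and $\alpha\ge0$. For every $N$, the degrees satisfying (1.2) form an interval $0\le n\le n^*(N)$. The bound holds if*
$$n(n+\alpha+\beta+1)\le(\alpha+1)N,$$
*and it fails if $n(n+\alpha+\beta+1)>2(\alpha+1)N$.*

**Proof.** The last assertion follows from $y(1)=1-r_0$, and the degrees $0$ and $1$ are trivial.

Suppose $r_0\le1$ but $\mu_1>1$. Put $\phi=y+\mu_1$ and $\phi_k=\phi(k)$. Then $\phi_0>2$ and $\phi_0-\phi_1=r_0\le1$, so $\phi_0<2\phi_1$. Since $y(1)\ge0$, Lemma 2.1 gives $\xi_1>1$. Convexity then gives $0\ge\phi_0-r_0\xi_1$, so $\xi_1>2$. From $b\le a$ and $a\ge1$ we obtain
$$\frac{r_0}{r_1}=\frac{(a+1)\lambda_n}{a(n-1)(n+a+b)}\Big(1-\frac1N\Big),\qquad\frac{(a+1)\lambda_n}{a(n-1)(n+a+b)}\le\frac{2n(n+1)}{(n-1)(n+2)}.\tag{4.3}$$

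If $n=2$, then $\xi_1=\frac12+1/r_1$, so $r_1<\frac23$. By (4.3),
$$\frac{r_0}{r_1}\le3-\frac{(a+1)r_0}{a+b+2}\le3-\frac{r_0}2.$$
Hence $\phi_0=\frac{r_0}{2r_1}+\frac{r_0}2+\frac{r_0r_1}8<2$, a contradiction.

Let $n\ge3$. Since $\phi'$ has only real zeros, $\phi'\phi'''\le\frac{n-2}{n-1}\phi''^2$. It follows that $\frac{n-1}n\phi'^2/\phi''-\phi$ is nonincreasing on $(-\infty,\xi_1]$. It vanishes at $\xi_1$, so it is nonnegative, and $\phi^{1/n}$ is concave there.

Write $\phi_0=(1+\epsilon)^n\phi_1$, with $0<\epsilon<2^{1/n}-1$. Concavity gives $\phi_2\le(1-\epsilon)^n\phi_1$. Using $\phi_0-2\phi_1+\phi_2=r_0r_1$, we get
$$\frac{r_1}{r_0}\phi_0=1-\frac{\phi_1^2-\phi_0\phi_2}{(\phi_0-\phi_1)^2}\le1-\frac{1-(1-\epsilon^2)^n}{((1+\epsilon)^n-1)^2}\le\big(1-(2^{1/n}-1)^2\big)^n.$$
The last step holds because the fraction decreases in $\epsilon$, as one sees on dividing its numerator and denominator by $\epsilon^2$. The final expression is less than $5/6$ for $n=3$. For $n\ge4$ it is at most $e^{-(\log2)^2/n}<n/(n+0.48)$. In both cases it is less than $1-\frac2{n(n+1)}$. By (4.3), $\phi_0<2$, again a contradiction.

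It remains to show that failure for a degree $n<N$ implies failure for $n+1$. Let $\mu_1>1$. By what we have just proved, $aN<\lambda_n$. Hence
$$\frac{n-1}{r_1}<\frac{a+1}a\Big(n-1+\frac b{n+a+b}\Big)\le2n-\frac32.$$
If $w_1>1$, the inequalities $w_j\ge w_1+j-1$ give
$$1-r_1=\frac{\Delta y(1)}{\Delta y(0)}=\prod_{j=1}^{n-1}\Big(1-\frac1{w_j}\Big)\ge1-\frac{n-1}{w_1+n-2}.$$
In all cases, therefore, $w_1<n+\frac12$, and $\xi_1<n+1$ by Lemma 2.1.

Comparison of coefficients shows that
$$Q_n(x)+\frac{x\nabla Q_n(x)}{n+\alpha+\beta+1}=\Big(1-\frac x{n+1}\Big)Q_{n+1}(x)+\frac x{n+1}\,Q_{n+1}(x-1).$$
At $x=\xi_1$ the left side is less than $-\mu_1$, and the right side is a convex combination. Since $Q_{n+1}>0$ on the negative axis, we conclude that
$$\max_{[0,N]}|Q_n|>1\quad\Longrightarrow\quad\max_{[0,N]}|Q_{n+1}|\ge\max_{[0,N]}|Q_n|.\tag{4.4}$$
This completes the proof. ∎

**Remark 4.3.** Condition (1.4) appears to be the best earlier result on the whole interval. It is the condition used, for example, by Goertz (2019) for least squares approximation on equidistant nodes. For $\alpha=\beta=0$ it allows degrees up to about $\sqrt{N/2}$. Theorem 4.2 extends Zaremba's range $n(n+1)\le N$ from the integers to all of $[0,N]$. The optimal range is $n^*(N)=\sqrt{\tau_0N}+O(1)$. A numerical evaluation, which is not used in any proof, gives $\tau_0\approx1.747$.

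**Remark 4.4.** Two points are left open. For $-\frac12\le\alpha<0$ we have not shown that $N^*(n)$ is monotone for all $n$. For $\alpha<-\frac12$, which lies outside the range of Dette's theorem, Theorem 4.1 does not decide the finitely many degrees $n<n_0(\alpha,\beta)$.

## 5. Krawtchouk polynomials

The zeros and critical points converge in the limit (1.1). Consequently Theorems 3.2 and 3.4, the inequality $\xi_1\le w_1+\frac12$, and (4.4) remain valid for $k_n(x,p,N)$ with $p\ge\frac12$.

**Theorem 5.1.** *Let $\frac12\le p<1$. For every $N$ there is an integer $n^*(p,N)\ge\lfloor pN\rfloor$ such that, for $0\le n\le N$,*
$$|k_n(x,p,N)|\le1\ \text{ for all }x\in[0,N]\quad\Longleftrightarrow\quad n\le n^*(p,N).$$
*For fixed $p$ and $N\to\infty$,*
$$n^*(p,N)=pN+(1+o(1))\sqrt{2pqN\log\log N}.$$

**Proof.** The existence of $n^*$ follows from (4.4). Theorem 4.2 gives the bound for $n<pN$, and continuity in $p$ gives it for $n=pN$.

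Write $n=pN+s\sqrt{pqN}$, with $s$ of order $\sqrt{\log\log N}$, and put $h=\sqrt{q/(pN)}$. Formula (2.1) holds with the decreasing sequence
$$r_j=\frac{n-j}{p(N-j)}=1+\frac{sh-jh^2}{1-j/N}.$$
Hence, uniformly for $k\le3s/h$,
$$\log c_k=skh-\tfrac12k^2h^2+o(1).\tag{5.1}$$
Also $c_k\le\sqrt e$ for $k\le1/(2sh)$, and $c_k\le1$ for $k\ge3s/h$. For $0<x\le1$ we have
$$k_n(x,p,N)=1-\sum_{k=1}^nc_k\pi_k(x),\qquad\pi_k(x)=\frac xk\prod_{j=1}^{k-1}\Big(1-\frac xj\Big)\ge0,\qquad\sum_{k=1}^\infty\pi_k(x)=1.$$
Fix $0<\epsilon<1$ and let $N$ be large.

Suppose $s^2\sim(2-\epsilon)\log\log N$. For $k\ge2$ we have $\pi_k(x)\le xk^{-1-x}\le1/(k\log k)$. Using this for $1/(2sh)<k<3s/h$ gives
$$\sum c_k\pi_k(x)\le\sqrt e+O\Big(\frac{e^{s^2/2}\log s}{\log N}\Big)<2.$$
Thus $k_n(\xi_1)>-1$ if $\xi_1\le1$. If $\xi_1>1$, note that $r_1>1$ implies $w_1<1$, so $\xi_1<\frac32$. Convexity then gives $k_n(\xi_1)\ge1-\frac32r_0>-1$. By Theorem 3.4 the bound holds on all of $[0,N]$.

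Suppose instead that $s^2\sim(2+\epsilon)\log\log N$, and take $x=1/\log N$. For $k\le N$ we have $\pi_k(x)\ge c/(k\log N)$ with an absolute constant $c>0$. By (5.1), the terms with $s/h\le k\le(s+1)/h$ contribute at least a constant times $e^{s^2/2}/(s\log N)$ to the sum. This tends to infinity, so the bound fails. ∎

**Remark 5.2.** The same proof applies to $f_t$, with $r_j=t/(a+j)$, $t=a+s\sqrt a$, $h=a^{-1/2}$, and $\log a$ in place of $\log N$. It gives
$$\tau_\alpha=\alpha+(1+o(1))\sqrt{2\alpha\log\log\alpha}\qquad(\alpha\to\infty).$$
The constant $\alpha+1$ in Theorem 4.2 is therefore asymptotically best possible.

## References

H. Buchholz (1969). *The Confluent Hypergeometric Function.* Springer, Berlin.

H. Dette (1994). New bounds for Hahn and Krawtchouk polynomials. arXiv:math/9406223.

DLMF. *NIST Digital Library of Mathematical Functions.* https://dlmf.nist.gov.

L. Durand (1975). Nicholson-type integrals for products of Gegenbauer functions and related topics. *Theory and Application of Special Functions* (ed. R. Askey), Academic Press, 353–374.

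L. Durand (1978). Product formulas and Nicholson-type integrals for Jacobi functions. I: Summary of results. *SIAM J. Math. Anal.*, 9, 76–86.

R. Goertz (2019). On convergence of discrete methods of least squares on equidistant nodes. arXiv:1905.00461.

M. E. H. Ismail (2005). *Classical and Quantum Orthogonal Polynomials in One Variable.* Cambridge University Press.

S. Karlin, J. McGregor (1961). The Hahn polynomials, formulas and an application. *Scripta Math.*, 26, 33–46.

I. Krasikov, A. Zarkh (2009). On zeros of discrete orthogonal polynomials. *J. Approx. Theory*, 156, 121–141.

R. J. Levit (1967). The zeros of the Hahn polynomials. *SIAM Rev.*, 9, 191–203.

J. F. Sánchez-Lara (2024). An electrostatic model for the roots of discrete classical orthogonal polynomials. arXiv:2410.10405.

G. Szegő (1975). *Orthogonal Polynomials*, 4th ed. Amer. Math. Soc. Colloq. Publ., Vol. 23.

S. K. Zaremba (1975). Some properties of polynomials orthogonal over the set ⟨1,2,…,N⟩. *Ann. Mat. Pura Appl.*, 105, 333–345.
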